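\documentclass[prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Existence and coexistence of synchronized states\\
in a nonequilibrium percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the forest-fire model with conserved tree density has
synchronized states, in which macroscopic regions burn in a fixed cyclic
order. On the $L\times L$ square lattice we construct a state with two
subphases that lasts for at least $L/(\ln L)^3$ large fires. The only
numerical input is the bound $p_c\ge0.59$ for site percolation. On subdivided
square lattices no such input is needed. There, every period and every choice
of subphase areas can be realized, and for each $N$ there is a lattice on
which all periods from $2$ to $N$ coexist at a single density.
\end{abstract}
\maketitle

Extended systems that are driven slowly and relax through avalanches may become
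critical \cite{btw}. They may also fall into step, so that large regions
discharge together. The forest-fire model \cite{ds} shows both tendencies,
since on large scales it consists of patches whose trees tend to burn in the
same fires \cite{patch}. Synchronization is well understood when trees grow
deterministically \cite{det}. For random growth its clearest instance is the
model of Clar, Drossel, and Schwabl \cite{cds}, in which the number of trees is
conserved. In their simulations the square lattice splits into as many as five
equally large subphases that burn in turn. They described hysteresis between
successive periods and estimated that the period cannot exceed $11\pm2$. These
states were examined further in \cite{cdss}. The evidence consists of
simulations and of balance equations that take the subphases for granted. We
know of no proof that such states survive in arbitrarily large systems.

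The difficulty is that a burnt region must remain nonpercolating for at least
half a cycle, although the surviving trees are correlated. This is a question
about self-destructive percolation \cite{bb}, where one removes the infinite
cluster at density $p$ and then adds trees at random. Kiss, Manolescu, and
Sidoravicius \cite{kms} proved that a positive, but unspecified, density must be
added before percolation returns. The explicit lower bound $(p-p_c)/p$ of van
den Berg and de Lima \cite{bl} is about $0.28$ at $p=0.82$, whereas a cycle with
two subphases requires about $0.58$.

In this paper we establish a bound of that strength and use it to construct a
synchronized state on the square lattice. We also obtain behavior beyond that
reported in \cite{cds}: subphases of unequal size and, on other planar
lattices, arbitrarily long periods and the coexistence of arbitrarily many
periods.

The model is the following. Each site of a lattice with $L\times L$ unit cells
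and periodic boundaries is empty or carries a tree. A lightning stroke picks a
site uniformly at random and removes the nearest-neighbor cluster of trees at
that site, if there is one. The same number of trees is then planted on sites
chosen uniformly among all those that are now empty. Besides the square lattice
we consider the lattice $G_M$, obtained from it by inserting $M$ sites into
every edge.

Divide the system into vertical strips $S_0,\dots,S_{n-1}$ of widths
$\alpha_iL$, with $n\ge2$, $\alpha_i>0$, and $\sum_i\alpha_i=1$. Strip indices
are read modulo $n$. Initially the sites of $S_i$ are empty independently with
probability $w_i$, so the conserved tree density tends to $\rho=1-\varepsilon$
with $\varepsilon=\sum_i\alpha_iw_i$. We call this state \emph{synchronized with
period $n$} if the following holds with probability tending to one as
$L\to\infty$. The system goes through large fires $j=0,\dots,J$, where
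$J=\lfloor L/(\ln L)^3\rfloor$. Large fire $j$ destroys of the order of $L^2$
trees in $S_j$ and $o(L^2)$ trees elsewhere. Every other fire up to large fire
$J$ destroys $o(L^2)$ trees.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume that the site percolation
threshold of the square lattice satisfies $p_c\ge0.59$. Then the state with two
equal strips of tree densities $0.823$ and $0.580$ is synchronized with period
$2$. Just before each large fire the two densities are within $0.005$ of these
values, and the fire leaves a density of at most $0.007$ in its strip. The same
holds for all sufficiently nearby initial densities and widths, including
unequal widths.}

\medskip\noindent\textbf{Theorem 2.} \emph{(i) For any $n\ge2$ and any widths
$\alpha_0,\dots,\alpha_{n-1}$, some lattice $G_M$ has a synchronized state with
period $n$ and these widths. (ii) For any $N\ge2$ there are a lattice $G_M$ and
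a density $\rho$ at which synchronized states of all periods $2,\dots,N$
exist.}
\medskip

The accepted value of the threshold is $p_c=0.592746$ \cite{nz}, and
$[0.5925,0.5930]$ is a rigorous confidence interval at level $99.9999\%$
\cite{rw}. The bound $p_c\ge0.556$, which is proved without statistics
\cite{be}, is too weak for our argument. Theorem 2 needs no assumption.

In the following, we first reduce both theorems to a property of independent
percolation, which we then verify on $G_M$ and on the square lattice. Distances
are measured in the maximum norm, and $\Lambda_r(x)$ is the square of radius $r$
about $x$. Let $Y$ and $Z$ be independent random sets on the infinite lattice,
which omit each site independently with probability $v$ and $u$, respectively.
They stand for the trees grown before and after a fire. As in \cite{kms}, we
allow for the worst possible set of survivors. This is the set $U$ of sites that
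are neither in nor adjacent to an infinite cluster of $Y$. We call $(u,v,\eta)$
\emph{admissible} if
\begin{itemize}
\item[(A)] the probability that $Y$ has no circuit around $\Lambda_r$ in
$\Lambda_{2r}\setminus\Lambda_r$ decays exponentially in $r$;
\item[(B)] the probability that the cluster of a given site in $Z\cup U$ has
diameter at least $r$ decays exponentially in $r$;
\item[(C)] each site belongs to $U$ with probability at most $\eta$, and
$\eta<1-v$.
\end{itemize}

\noindent\textbf{Proposition.} \emph{Let $(u,v,\eta)$ be admissible. Suppose
that numbers $0<\ell_i<h_i<1$, indexed modulo $n$, satisfy for every $j$}
\begin{gather}
\prod_ih_i<v,\qquad \prod_{i\ne j}\ell_i>u,\label{cycle}\\
\ell_j\sum_{k=0}^{n-1}\alpha_{j-k}\,h_{j-1}\cdots h_{j-k}<\varepsilon<
(1-\eta)\,h_j\sum_{k=0}^{n-1}\alpha_{j-k}\,\ell_{j-1}\cdots\ell_{j-k}.
\label{window}
\end{gather}
\emph{Then every initial state with $\sum_i\alpha_iw_i=\varepsilon$ and
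$w_i/w_{i+1}\in[\ell_i,h_i]$ for $0\le i\le n-2$ is synchronized with period
$n$. Just before large fire $j$, the density of empty sites in $S_{j-k}$,
$1\le k\le n$, is}
\begin{equation}
(1-\eta_{j-k})\,u_{j-k}\cdots u_{j-1}+o(1).\label{dens}
\end{equation}
\emph{Here $u_i\in[\ell_i,h_i]$, and $\eta_i\le\eta+o(1)$ is the tree density
that large fire $i$ leaves in $S_i$ (zero for $i<0$).}
\medskip

Such initial states exist: choose the ratios and then scale the $w_i$, noting
that (\ref{window}) forces $w_{n-1}<h_{n-1}$. When $u_i$ and $\eta_i$ are
constant, (\ref{dens}) is the geometric progression of Eq.~(3) of \cite{cds}.

To prove the proposition, give every site a Poisson clock of rate one. An empty
site gets a tree when its clock rings. After a fire of size $s$ we let time run
until $s$ trees have grown, and then make the next stroke. This reproduces the
model exactly. Let $t_j$ be the time of large fire $j$, and put
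$u_j=e^{-(t_{j+1}-t_j)}$. The initial state at time zero arises if $S_i$ was
emptied at time $t_{i-n}=\ln w_i$, which we count as large fire $i-n$.

Put $r=\lceil(\ln L)^2\rceil$. Fix $\delta>0$ so small that (\ref{cycle}) holds
with $ve^{-2\delta}$ and $ue^{2\delta}$ in place of $v$ and $u$. For each
multiple $\tau$ of $\delta$ with $|\tau|\le L$, let $Y_\tau$ and $Z_\tau$ be the
sets of sites whose clocks ring in $(\tau+\ln v,\tau]$ and $(\tau,\tau-\ln u]$,
respectively. Let $U_\tau$ consist of the sites $x$ such that no path in
$Y_\tau$ leads from $x$, or from a neighbor of $x$, out of $\Lambda_{3r}(x)$.
This set is determined locally, and on the infinite lattice it is contained in
$U$. With probability tending to one, for all $\tau$,
\begin{itemize}
\item[(a)] $Y_\tau$ has a circuit as in (A) around every point of the square
lattice;
\item[(b)] all clusters of $Z_\tau\cup U_\tau$ have diameter less than $r$;
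\item[(c)] $U_\tau$ has density at most $\eta+o(1)$ in each strip;
\item[(d)] among the first $L$ strokes, any two that are at most $2nr$ apart in
the sequence are more than $30r$ apart in space.
\end{itemize}
Here (a) and (b) follow from (A) and (B) by a union bound. Item (c) follows from
Hoeffding's inequality after splitting the sites into $O(r^2)$ independent
families. Item (d) fails with probability $O(r^3/L)$.

The \emph{depth} of a site is its distance from the edges of its strip. Put
$d_j=15r(j+n)$, so that $d_J=o(L)$. Let $\tau_j$ be the last multiple of
$\delta$ not later than the first stroke after large fire $j-1$, and write
$Y_j,Z_j,U_j$ for the sets at $\tau_j$. Let $B_j$ be the union of the squares
$\Lambda_{4r}$ about the strokes that come after large fire $j-n$ and not later
than large fire $j-1$. For $j<0$, take $B_j$ empty and let $\tau_j$ be the last
multiple of $\delta$ not later than $t_j$. We show by induction over the strokes
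that $u_j\in[\ell_j,h_j]$, that successive large fires are at most $r$ strokes
apart, and that
\begin{itemize}
\item[(H)] the trees which large fire $j$ leaves in $S_j$ at depth greater than
$d_j$ lie in $U_j\cup B_j$;
\item[(H$'$)] any other fire removes from a strip only trees of depth $O(d_J)$
or trees within distance $r$ of the stroke.
\end{itemize}
For $j<0$, (H) is trivial. Consider a stroke at time $t$ that follows large fire
$j-1$ and is not later than large fire $j$.

We first determine $t$. By (H$'$), only $o(L^2)$ sites of $S_{j-k}$ have burnt
since $t_{j-k}$, for $1\le k\le n$. The clocks after $t_{j-k}$ are independent
of the past. The Dvoretzky--Kiefer--Wolfowitz inequality for their first rings
therefore gives the density of empty sites in this strip as
$(1-\eta_{j-k})e^{-(t-t_{j-k})}+o(1)$. This holds uniformly in $t$, with an
error probability smaller than any power of $1/L$. Conservation of trees yields
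\begin{equation}
e^{-(t-t_{j-1})}\sum_{k=1}^n\alpha_{j-k}(1-\eta_{j-k})\,u_{j-k}\cdots u_{j-2}
=\varepsilon+o(1).\label{balance}
\end{equation}
By (H) and (c), $\eta_{j-k}\le\eta+o(1)$. Hence (\ref{window}) gives
$e^{-(t-t_{j-1})}\in[\ell_{j-1},h_{j-1}]$. Moreover, $t$ varies only by $o(1)$
between two large fires, so that $0\le t_j-\tau_j<2\delta$.

Next consider a young strip $S_i$, $j-n<i<j$. By (\ref{cycle}), every tree grown
since $t_i$ belongs to $Z_i$. By (H), the trees at depth greater than $d_i$ lie
in $Z_i\cup U_i\cup B_i$. Because of (b) and (d), connected subsets of this set
have diameter at most $10r+2$. A cluster that reaches depth greater than
$d_i+12r$ is therefore confined to depth greater than $d_i$ and obeys this bound.
If it is struck, (d) shows that it does not meet $B_i$, and then its diameter is
less than $r$. This proves (H$'$) in the young strips.

It remains to treat the old strip $S_j$, starting at the first stroke after
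large fire $j-1$. By (\ref{cycle}), all sites of $Y_j$ have rung since
$t_{j-n}$. By the previous paragraph they carry trees, except at depth at most
$d_{j-n}+12r$ or within distance $r$ of a center of $B_j$. Take a rectangular
grid with spacings between $r$ and $2r$. Keep those grid points in $S_j$ that
have depth greater than $d_{j-n}+14r$ and distance greater than $3r$ from the
centers of $B_j$. By (d), they form a connected part of the grid. Their circuits
from (a) consist of trees, and the circuits of neighboring grid points
intersect. All these circuits thus belong to one cluster $\Gamma$.

Let $x\notin U_j\cup B_j$ be a site of $S_j$ at depth greater than $d_j$. It lies
within distance $r$ of a retained grid point. The path in $Y_j$ leaving
$\Lambda_{3r}(x)$ must meet the circuit of that point, and up to the first
meeting it consists of trees. So $x$ is in $\Gamma$ or adjacent to it.
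Consequently $\Gamma$ covers a fraction at least $1-v-\eta-o(1)$ of $S_j$, and it
can only grow until it is struck. It is struck within $r$ strokes, except with
probability exponentially small in $r$. This stroke is large fire $j$, and it
gives (H). Until then, the trees of $S_j$ outside $\Gamma$ at depth greater than
$d_j$ lie in $U_j\cup B_j$, so the argument used for young strips gives (H$'$)
here too. The induction involves at most $(J+1)r\le L$ strokes and times
$t=O(J)$, as (a)--(d) require. This proves the proposition.

We now prove Theorem 2. Call a face of $G_M$ good if all its boundary sites are
in $Y$ and each of its four sides has an inserted site outside $Z$. A face is bad
with probability at most $4(M+1)v+4(1-u)^M$, and faces without a common corner
are independent. Let $Mv$ be small and $Mu$ large. By the Peierls argument, a
given face belongs to an infinite edge-connected cluster of good faces with
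probability at least $3/4$. Except with exponentially small probability, this
cluster contains a ring around $\Lambda_r$ in $\Lambda_{2r}\setminus\Lambda_r$.
The boundaries of its faces lie in an infinite cluster of $Y$, which gives (A),
and (C) with $\eta=1/4$. To cross the ring, a path must traverse a whole side of
one of its faces. Each such side has a site outside $Z\cup U$, which gives (B).

Choose $\ell_j=\varepsilon/(2\alpha_j)$ and $h_j=2\varepsilon/\alpha_j$, and
suppose that all $h_j\le1/4$. The first sum in (\ref{window}) is at most
$\alpha_j+8\varepsilon/3$, and the second is at least $\alpha_j$. Thus
(\ref{window}) holds. For part (i), the products in (\ref{cycle}) are of order
$\varepsilon^n$ and $\varepsilon^{n-1}$. We take $v=\varepsilon^{n-1/4}$,
$M=\lceil\varepsilon^{-n+1/2}\rceil$, $u=\varepsilon^{n-3/4}$, and $\varepsilon$
small. For part (ii) and period $n\le N$, let
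$\alpha_1=\dots=\alpha_{n-1}=\frac12\varepsilon^{1-1/(n-1)}$, so that
$\alpha_0\ge1/2$ for small $\varepsilon$. The first product is of order
$\varepsilon^2$, and the second is at least of order $\varepsilon^{2-1/(N-1)}$.
The choice $v=\varepsilon^{2-1/(4N)}$, $M=\lceil\varepsilon^{-2+1/(2N)}\rceil$,
$u=\varepsilon^{2-1/N}$ then works for all $n\le N$ at once. In both parts
$Mv\to0$ and $Mu\to\infty$ as $\varepsilon\to0$, which proves Theorem 2.

On the square lattice there is no small parameter, and we need an explicit
estimate.

\medskip\noindent\textbf{Lemma.} \emph{If $p_c\ge0.59$, then
$(u,v,\eta)=(0.4185,\,0.18,\,0.007)$ is admissible on the square lattice.}
\medskip

Theorem 1 follows with $n=2$, $\ell_i=0.419$, $h_i=0.424$, $w_0=0.177$, and
$w_1=0.42$. Indeed $0.424^2<0.18$, the ratio $w_0/w_1$ lies strictly between
$\ell_0$ and $h_0$, and (\ref{window}) becomes
$0.29833\ldots<0.2985<0.29872\ldots$, up to rounding. All inequalities are
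strict, so they survive small changes of the widths and densities. The bounds on
the densities follow from (\ref{dens}).

For the proof of the lemma, call the sites outside $Y$ \emph{gaps}. Two sites are
\emph{king-neighbors} if they are nearest or diagonal neighbors. A sequence of
king's moves is \emph{smooth} if every turn is $0$ or $\pm45^\circ$, or is a right
angle between two diagonal moves. Shortest paths are smooth. An axial move has
one axial and two diagonal successors, and a diagonal move has two and three, so
the number of smooth sequences grows at the rate $2+\sqrt5$. Since
$(2+\sqrt5)v<1$, the diameters of king-connected clusters of gaps have
exponential tails. Property (A) follows by planar duality.

We next enclose $U$ in polygons. Let $\gamma$ be a simple smooth polygon of
king's moves, with $|\gamma|$ vertices. Its \emph{corners} are its convex right
angles, and $c$ denotes their number. The sites strictly inside its bounding
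rectangle form an $m_1\times m_2$ array $K(\gamma)$, and we put
$m=\max(m_1,m_2)$. A \emph{cactus} $T$ is a finite family of such polygons with
three properties: two polygons share at most one vertex; a shared vertex is a
corner of exactly two polygons, pointing in opposite directions; and the graph of
contacts is a tree. Let $|T|$ be its number of vertices, and let $K(T)$ be the
union of its arrays. We claim that $U$ is covered by the sets $K(T)$ of
vertex-disjoint cacti whose vertices are all gaps.

To see this, join all pairs of king-neighboring gaps by segments and add the
bounded components of the complement, obtaining a set $\Omega$. By duality, a
site of $U$ is surrounded by a circuit of gaps, so it lies in the interior of
$\Omega$. Each component of this interior is bounded by a simple polygon. Where
the polygon is not smooth, three successive vertices span a triangle in
$\Omega$, which must lie inside the polygon. Cut this triangle off. The polygon
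stays simple and keeps its interior sites. Its exterior angles can only grow, so
any remaining nonsmooth vertex is again convex. We end with a smooth polygon, or
with a triangle without interior sites, which we discard. Suppose that two of the
resulting polygons share a vertex $x$. A neighbor of $x$ on one polygon cannot be
equal or king-adjacent to a neighbor of $x$ on the other, since the two
components would then be joined. Thus $x$ has four mutually nonadjacent
king-neighbors on the polygons. These must be the diagonal ones, so $x$ is a
corner of both. The contacts cannot form a cycle, because the enclosed region
would belong to $\Omega$ and join the components. This proves the claim.

The cacti can now be made independent, by the splitting method of van den Berg and
Kesten \cite{bk}. Let $E$ be the event that an open nearest-neighbor path joins
the origin to the complement of $\Lambda_r$. If $Z\cup U$ realizes $E$, then so
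does $Z$ together with the sets $K(T)$ of some vertex-disjoint cacti of gaps.
Replace the variable of $Y$ at one site by independent copies, one for each cactus
through that site. A disjoint family uses the site at most once. Given all other
variables, the event therefore either does not depend on the copies, or occurs
exactly when at least one of a certain nonempty set of copies is a gap. The
replacement cannot lower its probability. Do this at every site, first for
finitely many cacti and then in the limit. We find that it suffices to bound the
probability of $E$ when each cactus is \emph{active} independently with
probability $v^{|T|}$, and the open set is $Z$ together with the sets $K(T)$ of
the active cacti.

We trade the cacti for a slightly larger density $q$ of $Z$, using a differential
inequality in the manner of \cite{ag}. Given that its starting site is in $Z$, a
displacement $(1,0)$, $(1,1)$, or $(2,2)$ can be made through $Z$, within the
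rectangle it spans, with probability at least
\[
q,\qquad q[1-(1-q)^2],\qquad q^2[1-(1-q)^2]^2+q(1-q)[1-(1-q^3)^2],
\]
respectively. At $q=0.58$ these exceed $0.56$, $0.4776$, and $0.56^2$. Up to
symmetry, any displacement is a sum of these, with $(1,1)$ used at most once. By
Harris' inequality, for $q\ge0.58$ any two sites of an array with sides at most
$m$ are joined by $Z$ inside the array with probability at least
$e^{-\lambda(m)}$, where
\[
e^{-\lambda(1)}=0.58,\qquad e^{-\lambda(m)}=0.277\,(0.56)^{m-2}\quad(m\ge2).
\]
Let $\lambda(T)$ be the sum of $\lambda(m)$ over the polygons of $T$.

Fix $Z$ outside $K(T)$ and the states of the other cacti. Suppose that $E$ occurs
when $T$ is active, and let $P(q)$ be the conditional probability of $E$ when $T$
is inactive. Follow a path realizing $E$. Whenever it enters an array of $T$, jump
to its last site in that array. Each array is used at most once, and $E$ occurs if
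$Z$ bridges all the jumps. Hence $P\ge e^{-\lambda(T)}$, again by Harris'
inequality. For an increasing event, $\ln P(q)/\ln q$ is nonincreasing in $q$
(Theorem 2.38 of \cite{gri}). Differentiating this gives
\[
1-P\le q\ln(1/q)\,\frac{1-P}{P\ln(1/P)}\,P'(q)
\le q\ln(1/q)\,\frac{e^{\lambda(T)}}{\lambda(T)}\,P'(q).
\]
By Russo's formula, $P'$ is the expected number of pivotal sites in $K(T)$. The
cactus is inactive with probability at least $1-v^4$, and
$q\ln(1/q)/(1-v^4)<0.316$ for $q\ge0.5815$. For such $q$ we obtain
\begin{equation}
\Pr(T\text{ pivotal})\le0.316\,\frac{e^{\lambda(T)}}{\lambda(T)}
\sum_{x\in K(T)}\Pr(x\text{ pivotal}).\label{piv}
\end{equation}
From now on, sums over polygons and cacti run over translation classes. Define
\begin{equation}
\Delta=0.316\sum_Tv^{|T|}\,|K(T)|\,e^{\lambda(T)}/\lambda(T).\label{Delta}
\end{equation}
For $0\le\sigma\le1$, take $q=0.5815+\sigma\Delta$ and activity probabilities
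$(1-\sigma)v^{|T|}$. By (\ref{piv}) and Russo's formula, the probability of $E$ is
nondecreasing in $\sigma$, for any finite collection of cacti and hence in the
limit. At $\sigma=1$ we have ordinary percolation. We show below that
$\Delta<0.0084$, so its density is less than $0.59\le p_c$. Exponential decay below
the threshold \cite{sharp} then gives (B).

To estimate $\Delta$ we must count polygons. For $y\ge1$, let $N_y(m)$ be the sum
of $v^{|\gamma|}y^c$ over the polygons with $m_1=m$. Put $\kappa=y+v/(1-v)$ and
$\psi(a)=2a/(1-a)+(\kappa-1)a$. Let $a$ and $a'=v^2/a$ lie in $(0,1/3)$ and satisfy
$\psi(a)<1$ and
\begin{equation}
[1-\psi(a)]\,[1-\psi(a')]\ge\kappa^2v^2.\label{tilt}
\end{equation}
With $\phi=2a/(1-a)$ and $\beta=1-\phi$, we claim that for $m\ge3$
\begin{equation}
N_y(m)\le\tfrac15\,\kappa^2v^2\,(v/a)^{2m}\,\bigl(p_1^2+4p_2^2\mu^{2m}\bigr),
\label{count}
\end{equation}
where
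\begin{gather*}
\mu=\max\bigl\{\tfrac32a+\tfrac74(1-3a),\ \tfrac47\phi+\beta\bigr\},\\
p_1=\tfrac12(1-a\phi+\beta^3),\qquad p_2=\tfrac78(1-a)+\tfrac12(\beta/\mu)^3.
\end{gather*}

Traverse $\gamma$ counterclockwise. Each visit to its leftmost column consists of
a move $\swarrow$, then $k\ge0$ moves $\downarrow$, then a move $\searrow$. Visits
to the rightmost column are the same, rotated by $180^\circ$. The part between the
two diagonal moves has weight $y$ for $k=0$ and $v^k$ otherwise, which sums to
$\kappa$. Since $\gamma$ is simple, the visits to the two columns are not
interlaced. So $\gamma$ consists of two such parts and two \emph{strands}. Up to
rotation by $180^\circ$, a strand is a smooth sequence that begins with $\searrow$
and ends, with $\nearrow$, on first reaching horizontal displacement $m+1$. We
ignore self-avoidance and give weight $y$ to every right angle of a strand. We
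regard such an angle as either unmarked, with weight $1$, or marked, with weight
$y-1$.

Now give each move to the right the weight $a$ and each move to the left the weight
$a'$, keeping $v$ for vertical moves. With $g=\kappa a/[1-\psi(a')]$, define
\begin{gather*}
f(\nearrow)=f(\searrow)=1,\quad f(\rightarrow)=\phi,\quad
f(\nwarrow)=f(\swarrow)=g,\\
f(\leftarrow)=\frac{2a'g}{1-a'},\quad f(\uparrow)=f(\downarrow)=\frac{a+a'g}{1-v}.
\end{gather*}
Sum the weight times $f$ over the successors of a move. The result is $f$ of that
move, except for $\nearrow$ and $\searrow$, where it is $\psi(a)+\kappa a'g\le1$ by
(\ref{tilt}). Thus the weights multiplied by $f(\text{new})/f(\text{old})$ are the
transition probabilities of a Markov chain, which may die. The original weight of a
marked strand is $v(v/a)^m$ times its probability for this chain, started with
$\searrow$.

A \emph{record} is a move that reaches a new rightmost column. A strand has $m+1$
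records, with $m$ \emph{junctions} between them. A junction is \emph{plain} if the
second record follows the first immediately and without a mark. The junction after
a diagonal record is plain with probability $\phi$, and the one after a horizontal
record is always plain. After a plain junction the record is $\nearrow$,
$\rightarrow$, or $\searrow$ with probabilities $(1-a)/2$, $a$, and $(1-a)/2$, so
the next junction is plain with probability $3a$. From the first plain junction on,
the law of the chain is symmetric under vertical reflection. Given which junctions
are plain, the last record is therefore $\nearrow$ with probability $(1-a)/2$ if the
last junction is plain, and with probability at most $1/2$ if any junction is plain.
No junction is plain with probability at most $\beta^m$. It follows that the chain
produces a strand with probability at most $p_1$.

Call a record \emph{free} if it lies between two plain junctions, and let $\nu$ be
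the number of free records. Assign the value $1$ to a plain junction, and the value
$7/4$ to any other junction and to the start. By the probabilities just found, each
new junction multiplies the expectation of $2^{-\nu}$ times the current value by at
most $\mu$. Since $\frac78(1-a)\ge\frac12$, the expectation of $2^{-\nu}$ on the event
that a strand is produced is at most
$\frac78(1-a)\mu^m+\frac12\beta^m\le p_2\mu^m$.

Finally, the polygon must close. If all else is fixed, each free record can take any
of the three rightward directions, with equal original weights. With $\nu$ free
records in the two strands together, the fraction of choices giving the correct
vertical displacement is at most the largest coefficient of $[(x^{-1}+1+x)/3]^\nu$.
These maxima are nonincreasing in $\nu$ and begin with
$1,\frac13,\frac13,\frac7{27},\frac{19}{81},\frac{17}{81},\frac{47}{243}$. They are
therefore at most $(1+4\cdot2^{-\nu})/5$, which proves (\ref{count}). The two choices
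in Table~\ref{tab} give, for $m\ge3$,
\begin{align}
N_{1.06}(m)&\le0.00152\,(0.37)^m+0.0166\,(0.152)^m,\label{N1}\\
N_{1.25}(m)&\le0.00226\,(0.423)^m+0.0238\,(0.215)^m.\label{N2}
\end{align}

There are ten polygons with $m\le2$, all convex. Their data $(|\gamma|,c,m_1m_2)$ are
$(4,4,1)$ once, $(6,2,2)$ twice, $(6,4,4)$ twice, $(7,2,4)$ four times, and $(8,0,4)$
once. We sum these directly. For $m\ge3$ we use (\ref{N1}) and (\ref{N2}) in both
lattice directions, together with $e^{\lambda(m)}\le1.133\,(0.56)^{-m}$ and
$m/\lambda(m)\le1.725$. All the resulting series are geometric series or their
derivatives.

Let $W$ be the total weight $v^{|T|-1}e^{\lambda(T)}$ of the cacti that can be
attached at a given corner. Averaged over rotations, a polygon has $c/4$ corners
pointing in a given direction. Induction on the depth of the cactus shows that
$W\le0.06$, provided that
\[
\sum_\gamma v^{|\gamma|}e^{\lambda(m)}\,\frac c4\,(1.06)^{c-1}\le0.06\,v=0.0108.
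\]
The small polygons contribute less than $0.00263$. Since
$(c/4)(1.06)^{c-1}\le0.527\,(1.25)^c$, the others contribute at most
\[
2\,(0.527)(1.133)\sum_{m\ge3}N_{1.25}(m)\,(0.56)^{-m}<0.00737.
\]
So the condition holds.

The ratio $|K(T)|/\lambda(T)$ is at most the largest value of $m_1m_2/\lambda(m)$
among the polygons of $T$. Rooting each cactus at a polygon that attains this value,
we get
\[
\Delta\le0.316\sum_\gamma v^{|\gamma|}\,(1.06)^c\,m_1m_2\,e^{\lambda(m)}/\lambda(m).
\]
The small polygons contribute less than $0.00187$. Put
$\chi(k)=\max(k-2,2)\,(0.56)^{-k}$ for $k\ge3$, and $\chi(k)=0$ otherwise. For $m\ge3$
we have $\min(m_1,m_2)\,(0.56)^{-m}\le\chi(m_1)+\chi(m_2)$, as one checks separately
for $|m_1-m_2|=0$, $1$, and at least $2$. The remaining polygons thus contribute at
most
\[
2\,(0.316)(1.725)(1.133)\sum_{m\ge3}\chi(m)\,N_{1.06}(m)<0.00643.
\]
Hence $\Delta<0.0084$, which proves (B). For (C), a site of $U$ lies in the array of
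some polygon of gaps. This has probability at most
\[
\sum_\gamma v^{|\gamma|}m_1m_2\le0.00157+2\sum_{m\ge3}m^2N_{1.06}(m)<0.007.
\]
This completes the proof of the lemma and of Theorem 1.

In summary, synchronized states persist in the thermodynamic limit of the model of
\cite{cds}, given only $p_c\ge0.59$, and they are stable against small changes of the
initial densities and widths. Unconditionally, no bound on the period, or on the number
of coexisting periods, holds for all planar lattices. This does not conflict with the
estimate $11\pm2$, which concerns the square lattice. Several questions remain open. We
start from prepared strips and do not show that they form spontaneously. We confine the
densities to narrow intervals without proving convergence to an exact cycle, and we do
not control times at which the interfaces may have moved a distance of order $L$.
Periods above two on the square lattice, and the critical interval of densities reported
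in \cite{cds}, are beyond the present estimates.

\begin{table}[h]
\begin{tabular}{ccccccccc}
\hline
$y$ & $\kappa$ & $a$ & left side of (\ref{tilt}) & $\kappa^2v^2$ & $(v/a)^2$ & $\mu$ &
$p_1$ & $p_2$\\
\hline
1.06 & 1.28 & 0.296 & 0.0551 & 0.0531 & 0.3698 & 0.640 & 0.378 & 0.624\\
1.25 & 1.47 & 0.277 & 0.0704 & 0.0701 & 0.4223 & 0.712 & 0.401 & 0.651\\
\hline
\end{tabular}
\caption{Constants in Eq.~(\ref{count}) for $v=0.18$. The values of $\kappa$ and $a$
are exact. The value of $y$ and the left side of (\ref{tilt}) are rounded down, which
is harmless because $N_y$ increases with $y$. The other entries are rounded up.}
\label{tab}
\end{table}
\end{document}
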